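# Rigidity of the BPS bound and the rest mass of asymptotically anti-de Sitter data in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Hung, Wang and Yau proved that three-dimensional asymptotically anti-de Sitter (AdS) initial data with zero rest mass come from AdS. Hirsch and Zhang showed that spin data saturating the spinorial (BPS) energy bound lie either in a Siklos wave or in a stationary vacuum spacetime with a timelike Killing spinor. We prove that, for smooth complete data, the second alternative is AdS in every dimension. The main step constructs a complete Kähler–Einstein metric on the initial slice and identifies it with complex hyperbolic space. We also exclude trapped boundaries, and obtain a stronger form of the rest mass theorem in all dimensions.

## 1. Introduction

### Setting

Let $n\ge3$ and $\ell=\lfloor n/2\rfloor$. Let $\mathbb V=\mathbb R^{n,2}$ have orthonormal basis $p_0,\nu_0,e_1,\dots,e_n$, with $p_0,\nu_0$ timelike, and let $AdS=\{p:\langle p,p\rangle=-1\}$. Hyperbolic space $(\mathbb H^n,b)$ is the component of $AdS\cap\nu_0^\perp$ through $p_0$, and $r$ is the distance from $p_0$.

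Put $G=SO_0(n,2)$. We identify $A\in\mathfrak g=\mathfrak{so}(n,2)$ with the Killing field $p\mapsto Ap$, and write
$$(u\wedge v)x=\langle u,x\rangle v-\langle v,x\rangle u,\qquad \langle A,A'\rangle=-\tfrac12\operatorname{tr}(AA').$$
The field $T=\nu_0\wedge p_0$ is the future time translation, and the $R_i=e_{2i-1}\wedge e_{2i}$, $1\le i\le\ell$, are rotations. The *observer fields* form the orbit $\mathcal O=\operatorname{Ad}(G)T$. Let $\mathcal C$ be the closed convex cone of Killing fields that are future causal or zero at every point.

An *asymptotically AdS data set* is a smooth connected Riemannian $n$-manifold $(M,g)$, possibly with compact boundary, together with a smooth symmetric 2-tensor $k$. The complement of a compact set is identified with $\{r>r_0\}\subset\mathbb H^n$, and there $e=g-b$ satisfies
$$|e|+|\mathring De|+|\mathring D^2e|+|k|+|\mathring Dk|=O(e^{-qr}),\qquad q>n/2. \tag{1}$$
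We call it an *AdS slice* if it has no boundary and embeds isometrically in $AdS$ with second fundamental form $k$.

Set $2\mu=R_g+n(n-1)+(\operatorname{tr}k)^2-|k|^2$ and $J=\operatorname{div}k-d\operatorname{tr}k$. We call the data *admissible* if:

- $M$ is spin, $\mu\ge|J|$, and $e^r\mu$ is integrable on the end;
- each boundary component $\Gamma$ is weakly trapped, that is, $\operatorname{div}_\Gamma\mathbf n\pm\operatorname{tr}_\Gamma k\le0$ for one choice of sign, where the unit normal $\mathbf n$ points into $M$.

Data with several AdS ends are included, by cutting off all but one end along large spheres.

Writing $Ap=N_A\nu_0+Y_A$ along $\mathbb H^n$, the Hamiltonian charge of $A$ is
$$H(A)=\frac1{16\pi}\lim_{r\to\infty}\int_{S_r}\Big[N_A(\operatorname{div}_be-d\operatorname{tr}_be)-e(\mathring DN_A,\cdot)+(\operatorname{tr}_be)\,dN_A+2\big(k-(\operatorname{tr}_bk)b\big)(Y_A,\cdot)\Big](\partial_r).$$
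Define $Q\in\mathfrak g$ by $H(A)=\langle Q,A\rangle$. Following [CHWY], the *rest mass* is $m=\inf_{\mathcal O}H$.

Each imaginary Killing spinor $\psi$ of $AdS$ defines a Killing field $A_\psi$ (see §2). The *BPS bound* is the inequality $H(A_\psi)\ge0$. It is *saturated* if equality holds for some $\psi\ne0$.

### Known results

Maerten [M] and Chruściel–Maerten–Tod [CMT] proved the BPS bound. For $n=3$, [CMT] also contains partial rigidity results and excludes saturation by black holes.

Chen–Hung–Wang–Yau [CHWY] proved, for $n=3$, that $m\ge0$, with equality exactly for AdS slices. They also showed that $\mathcal O$ lies in the convex hull of the fields $A_\psi$.

The strongest rigidity result I know of is due to Hirsch and Zhang. It concerns data without boundary, with decay measured in weighted Hölder spaces.

**Theorem HZ** ([HZ, Theorem 1.2]). *If the BPS bound is saturated, the data embed in a spacetime with an imaginary Killing spinor, and one of the following holds.*

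1. *The spinor is null and the spacetime is a Siklos wave. It is AdS if $n\le4$ or $q>n-2$.*
2. *The spinor is timelike and the spacetime is stationary and vacuum. It is AdS if $n=3$.*

They construct nontrivial examples of type 1 for $n\ge5$. For $n=4$ they give examples of type 2 in extremal Kerr–AdS spacetimes, and remark that such spacetimes typically have naked singularities. Theorem HZ does not determine the regular solutions of type 2 for $n\ge4$.

### New results

We show that AdS is the only one.

**Theorem A.** *Let $(M^n,g,k)$, $n\ge3$, be a spin asymptotically AdS data set without boundary. If it carries an imaginary Killing spinor whose Dirac current is timelike at one point, then it is an AdS slice.*

**Theorem B.** *For admissible data, $H(A)\ge0$ for every $A\in\mathcal C$. Suppose that $H(A)=0$ for some nonzero $A\in\mathcal C$. Then $\partial M=\emptyset$. If moreover $A$ is timelike somewhere, the data are an AdS slice.*

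In particular, the ends of the Kerr–AdS examples cannot be completed to admissible data. The Siklos examples show that the last assertion fails for everywhere null $A$ when $n\ge5$.

**Theorem C.** *For admissible data, the eigenvalues of $Q$ are $\pm im,\pm ij_1,\dots,\pm ij_\ell$, together with $0$ if $n$ is odd, where $j_1\ge\dots\ge j_\ell\ge0$ and*
$$m\ \ge\ j_1+\dots+j_\ell. \tag{2}$$
*Equality holds exactly when the BPS bound is saturated. Moreover:*

1. *$m=0$ if and only if the data are an AdS slice.*
2. *If equality holds in (2) and the data are not an AdS slice, then $\partial M=\emptyset$, $m=j_1>0$, all other $j_i$ vanish, and no observer attains the infimum $m$.*

The $j_i$ are the intrinsic angular momenta. For $n=3$, part 1 is the rigidity theorem of [CHWY].

The proofs of Theorems A–C do not use Theorem HZ. Combining them with it gives the following classification.

**Corollary D.** *Admissible data with the Hölder decay of [HZ] that saturate the BPS bound lie in a Siklos wave, possibly AdS. If $n\le4$ or $q>n-2$, then*
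$$m>j_1+\dots+j_\ell$$
*unless the data are an AdS slice.*

Thus, at the usual Kerr–AdS decay rate $q=n$, saturation of the BPS bound characterizes AdS among spin data in every dimension.

**Method.** A Killing spinor gives a parallel skew endomorphism $A$ of a bundle of signature $(n,2)$. If $A^2$ is not scalar, a monotonicity formula forces flatness (§4). If $A^2=-1$, the slice carries a Kähler–Einstein metric. The condition $q>n/2$ is then exactly what is needed to construct a biholomorphism onto the ball by $L^2$ methods (§5).

The Killing development [BC], the cone construction [B], and the link between Lorentzian Killing spinors and Kähler–Einstein geometry [L] are known ideas. Rigidity of complex hyperbolic space under different asymptotic assumptions is studied in [BH].

## 2. Algebra

**Lemma 1.** *For $A\in\mathcal C$ there is $\epsilon\ge0$ such that $B=A^2+\epsilon$ satisfies*
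$$\langle Bv,v\rangle\ge0,\qquad\langle Bv,Bv\rangle\ge0\qquad\text{for all }v\in\mathbb V.$$

*Proof.* We have $\langle Av,Av\rangle\le0$ whenever $\langle v,v\rangle\le0$. By the S-lemma for two quadratic forms [PT], there is $\epsilon\ge0$ with $\langle Av,Av\rangle\le\epsilon\langle v,v\rangle$ for all $v$. This is the first inequality. The set of such $\epsilon$ is closed and bounded above, and we take the largest.

Suppose the second inequality fails. On $\mathbb V/\ker B$ the form $\langle B\cdot,\cdot\rangle$ is positive definite, and $B$ induces a symmetric operator with an eigenvalue $c<0$. If $u$ represents an eigenvector, then $w=Bu$ satisfies $Bw=cw$ and $\langle w,w\rangle=c\langle Bu,u\rangle<0$. Also $\langle Aw,Aw\rangle=(\epsilon-c)\langle w,w\rangle<0$.

So $w$ and $Aw$ span a negative definite plane on which $B=c$. Its orthogonal complement is positive definite and $B$-invariant. Hence $B-c$ also satisfies the first inequality, contradicting maximality. ∎

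Let $\Sigma$ be a nonzero finite-dimensional complex Clifford module for $\mathbb V$, with $v\cdot v=-\langle v,v\rangle$. Choose a Hermitian product $(\cdot,\cdot)$ for which $p_0,\nu_0$ are Hermitian and the $e_j$ are skew-Hermitian. The spin representation is $\rho(u\wedge v)=\frac14(uv-vu)$.

Every vector is skew for the indefinite Hermitian form $(ip_0\nu_0\,\cdot,\cdot)$. Therefore
$$\langle A_\psi,A'\rangle=2\big(p_0\nu_0\,\rho(A')\psi,\psi\big),\qquad A'\in\mathfrak g, \tag{3}$$
defines a $\operatorname{Spin}_0(n,2)$-equivariant map $\Sigma\to\mathfrak g$, $\psi\mapsto A_\psi$. We have $\langle A_\psi,T\rangle=|\psi|^2$, and
$$A_\psi p_0=|\psi|^2\nu_0+\sum_j(e_j\nu_0\psi,\psi)e_j \tag{4}$$
is the usual Dirac current. It is future causal, because $x\nu_0$ is a Hermitian involution for each unit vector $x\in\mathbb R^n$. By equivariance, $A_\psi\in\mathcal C$.

Note also that $\lambda_0T+\sum\lambda_iR_i$ is everywhere future timelike if $\lambda_0>0$ and $\lambda_0\ge\max_{i\ge1}|\lambda_i|$.

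**Lemma 2.** *Let $Q\in\mathfrak g$ satisfy $\langle Q,A_\psi\rangle\ge0$ for all $\psi$, and put $m=\inf_{\mathcal O}\langle Q,\cdot\rangle$.*

*(a) $\langle Q,A\rangle\ge0$ for all $A\in\mathcal C$.*

*(b) The spectrum of $Q$ is as in Theorem C, and (2) holds. Equality holds if and only if $\langle Q,A_\psi\rangle=0$ for some $\psi\neq0$.*

*(c) Suppose equality holds in (2). If $m=0$, or $m>j_1$, or the infimum is attained, then $\langle Q,A\rangle=0$ for some $A\in\mathcal C$ that is timelike somewhere.*

*Proof.* For $A\in\mathfrak g$ put $a_0=\langle A,T\rangle$ and $a_i=\langle A,R_i\rangle$. We first claim that, for $i\ge1$,
$$a_0\ge|a_i|\ \text{ on }\mathcal C,\qquad a_0\ge1+|a_i|\ \text{ on }\mathcal O. \tag{5}$$
Averaging $A\in\mathcal C$ over the torus generated by $T,R_1,\dots,R_\ell$ gives $a_0T+\sum a_iR_i\in\mathcal C$. Evaluate this field at $\cosh r\,p_0+\sinh r\,e_{2i-1}$ and let $r\to\infty$. This gives the first inequality.

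By the Cartan decomposition of $G$, each $A\in\mathcal O$ has the form
$$(\cosh\alpha\,\nu'+\sinh\alpha\,x)\wedge(\cosh\beta\,p'+\sinh\beta\,y),$$
where $\nu'\wedge p'=T$, the vectors $x,y\in\mathbb R^n$ are orthonormal, and $\alpha,\beta\ge0$. Then $a_0=\cosh\alpha\cosh\beta$ and $|a_i|\le\sinh\alpha\sinh\beta$. This gives the second inequality.

*(a), (b).* Suppose first that the Hermitian form $\psi\mapsto\langle Q,A_\psi\rangle$ is positive definite. It is invariant under $e^{t\rho(Q)}$. So this one-parameter group is bounded, and hence so is $e^{tQ}$. After conjugation,
$$Q=\lambda_0T+\sum\lambda_iR_i. \tag{6}$$
By (3), the form is then given by the operator $\lambda_0+\sum\lambda_i\,p_0\nu_0e_{2i-1}e_{2i}$. The $p_0\nu_0e_{2i-1}e_{2i}$ are commuting Hermitian involutions. Multiplication by $e_{2i}$ reverses the sign of the $i$-th one only, so all combinations of signs occur. Hence $\lambda_0>\sum_{i\ge1}|\lambda_i|$, and
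$$\langle Q,A\rangle\ge\lambda_0\big(a_0-\max_{i\ge1}|a_i|\big).$$
With (5) and $\langle Q,T\rangle=\lambda_0$, this gives (a), $m=\lambda_0$, and strict inequality in (2).

In general, apply this to $Q_\delta=Q+\delta T$ and let $\delta\downarrow0$. The eigenvalues converge. Since $\langle T,\cdot\rangle>0$ on $\mathcal O$, interchanging two infima gives $m(Q_\delta)\downarrow m(Q)$. This proves (a), the description of the spectrum, and (2). It also shows that $Q\in\mathcal C$.

If the form vanishes at some $\psi\ne0$, then $\rho(Q)\psi=0$. By continuity, the eigenvalues of $\rho(Q)$ have the form $\frac i2(\pm m\pm j_1\pm\dots\pm j_\ell)$. So equality holds in (2).

*(c).* If $m>j_1$, the eigenvalues $\pm im$ are simple. Their real spectral plane is nondegenerate and is a limit of the corresponding negative definite planes of $Q_\delta$, so it is negative definite. If instead the infimum is attained at $A\in\mathcal O$, the first variation gives $[Q,A]=0$.

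In both cases $Q$ preserves a negative definite plane, so it is conjugate to (6). As above $\lambda_0\ge\sum|\lambda_i|$, so $\lambda_0=m=\sum|\lambda_i|$. The field $T-\sum\operatorname{sgn}(\lambda_i)R_i$ then has the required properties.

If $m=0$, then $Q$ is nilpotent. Apply Lemma 1 to $Q$. The second inequality there prevents $B$ from being invertible, so $\epsilon=0$. Thus the image of $Q$ is negative semidefinite and has dimension at most two. By nilpotency it is not a negative definite plane. Hence $Q=z\wedge v$ with $z\ne0$ null and $v\perp z$, and after conjugation $z=p_0+e_1$.

Choose $\psi\ne0$ with $p_0e_1\psi=-\psi$ and $\nu_0\psi=\pm\psi$. This is possible because these two involutions commute and $p_0e_1$ has both eigenvalues. Then $z\psi=0$, so $\rho(Q)\psi=0$ and $\langle Q,A_\psi\rangle=0$. By (4), $A_\psi p_0=|\psi|^2\nu_0$ is timelike. ∎

The next statement identifies the convex hull considered in [CHWY].

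**Corollary 3.** *$\mathcal C$ is the set of finite sums of fields $A_\psi$.*

*Proof.* These sums form the cone over the convex hull of the compact set $\{A_\psi:|\psi|=1\}$, which lies in the hyperplane $\langle\cdot,T\rangle=1$. So they form a closed convex subcone of $\mathcal C$. By Lemma 2(a), no linear functional separates an element of $\mathcal C$ from it. ∎

## 3. Killing spinors on the data

Let $D$ be the Levi-Civita connection of $g$. On $E=TM\oplus\mathbb R\nu\oplus\mathbb RP$, with $\nu$ and $P$ unit timelike, define the metric connection
$$\nabla_XY=D_XY+k(X,Y)\nu+g(X,Y)P,\qquad\nabla_X\nu=k(X),\qquad\nabla_XP=X.$$
Its curvature $\Omega$ satisfies $\Omega P=0$.

Let $\mathbb S$ be the bundle with fibre $\Sigma$ associated with the spin structure. The induced connection is
$$\nabla_X\psi=D_X\psi+\tfrac12k(X)\nu\psi+\tfrac12XP\psi. \tag{7}$$
With $c(X)=-iXP$ and $\gamma=iP\nu$, this is the usual connection $D_X+\frac12c(k(X))\gamma+\frac i2c(X)$. Its parallel sections are the *imaginary Killing spinors* of the data. The operators $c(X),\gamma$ generate the even Clifford algebra, so every spacetime spinor bundle is a summand of such an $\mathbb S$.

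By equivariance, a parallel spinor $\psi$ gives a parallel section $A_\psi$ of $\mathfrak{so}(E)$. Its Dirac current is $A_\psi P$.

For $(\mathbb H^n,b,0)$, parallel transport trivializes these bundles as $\mathbb V$ and $\Sigma$, and $P$ becomes the position vector. On the end of $M$, identify the bundles with those of the model, using the positive symmetric isometry between $b$ and $g$. Write $|\cdot|_x$ for the natural positive definite norms at $x$. Then $\nabla=d+O(e^{-qr})$ in these norms, and a constant $\phi\in\Sigma$ satisfies
$$|\phi|_x\le e^{d_b(x,y)/2}|\phi|_y. \tag{8}$$

We use the Witten argument in the following form. See [CMT, Theorem 2.1, its proof, and Remark 2.3], and also [M, R].

**Theorem W.** *For admissible data, $H(A_{\psi_0})\ge0$ for every $\psi_0\in\Sigma$. Equality implies that there is a parallel spinor $\psi$ with $\psi-\psi_0\in H^1$ on the end and $\mathbf n\nu\psi=\pm\psi$ on each boundary component. If $\partial M=\emptyset$, the converse also holds.*

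**Lemma 4.** *Let $\psi\ne0$ be parallel. Then $C^{-1}e^{-r}\le|\psi|^2\le Ce^r$ on the end. If $q>2$, there is $\psi_0\in\Sigma$ with*
$$|\psi-\psi_0|_x+|d\psi|_x\le Ce^{(1/2-q)r}. \tag{9}$$
*For any $q>n/2$, (9) holds if $\psi-\psi_0\in L^2$. Whenever (9) holds,*
$$|A_\psi-A_{\psi_0}|_x\le Ce^{(1-q)r},\qquad A_\psi\to A_{\psi_0}\ \text{ in }\mathfrak g\text{ as }r\to\infty. \tag{10}$$

*Proof.* By (7), $|d\log|\psi|^2|\le1+|k|$. Radial integration gives the first claim, and hence $|d\psi|_x\le Ce^{(1/2-q)r}$.

Write $x=(r,\vartheta)$. By (8) and $q>1$, the radial limit $\psi_\infty(\vartheta)\in\Sigma$ exists, and
$$|\psi(x)-\psi_\infty(\vartheta)|_x\le C\int_r^\infty e^{(t-r)/2}e^{(1/2-q)t}\,dt\le Ce^{(1/2-q)r}.$$
In the fixed norm $|\cdot|_{p_0}$ the difference is $O(e^{(1-q)r})$. So the convergence is uniform and $\psi_\infty$ is continuous.

In the fixed norm, the oscillation of $\psi$ on $S_r$ is $O(e^{(2-q)r})$. Hence $\psi_\infty$ is constant if $q>2$.

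Suppose instead that $\psi-\psi_0\in L^2$. Since $2q>n$, we have $e^{(1/2-q)r}\in L^2$, so $\psi_\infty-\psi_0\in L^2$. But $|\cdot|_x^2\ge e^{-r}|\cdot|^2_{p_0}$, which forces $\psi_\infty\equiv\psi_0$.

Finally, (10) follows because $A_\psi$ is quadratic in $\psi$. ∎

The core of the paper is the following statement.

**Proposition 5.** *Let $(M,g,k)$ be spin and asymptotically AdS, without boundary. Let $A=\sum A_{\psi_j}$ be a finite sum, where the $\psi_j$ are nonzero parallel spinors. If $A^2\ne0$, then $\Omega=0$.*

For such an $A$, put
$$K=AP,\qquad\eta(X)=\langle K,X\rangle,\qquad N=\sum|\psi_j|^2.$$
Then $K=N\nu+\eta^\sharp$, with $N>0$ and $|\eta|\le N\le Ce^r$. Also
$$\nabla_XK=AX,\qquad d\eta(X,Y)=2\langle AX,Y\rangle. \tag{11}$$
Since $A$ is parallel, Lemma 1 holds in every fibre with the same $\epsilon$. So $B=A^2+\epsilon$ is parallel, and
$$F:=\langle BP,P\rangle=-\langle K,K\rangle-\epsilon\qquad\text{satisfies}\qquad0\le F\le Ce^{2r}. \tag{12}$$
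At any zero of $F$ we have $BP=0$, because $\langle B\cdot,\cdot\rangle$ is semidefinite.

## 4. The curvature tensor and the case $B\neq0$

### The curvature tensor

Since $N>0$, we have $E=TM\oplus\mathbb RK\oplus\mathbb RP$. Let $\pi$ be the projection onto the first summand, and set
$$W(v,w)=\Omega(\pi v,\pi w).$$

Pull $E$ back to $\hat M=\mathbb R_s\times\mathbb R_t\times M$, with the metric connection $\hat\nabla=\nabla+A\,dt$. The section $A$ remains parallel, and the curvature is the pullback of $\Omega$.

Put $\xi=e^sP$. Then $\hat\nabla\xi$ sends $\partial_s,\partial_t,X$ to $e^sP,e^sK,e^sX$. We use this isomorphism to identify $T\hat M$ with $E$. The torsion is $\Omega\xi=0$, so $\hat\nabla$ is the Levi-Civita connection of the resulting metric. We have
$$\hat\nabla\xi=\operatorname{Id},\qquad\hat R=e^{-2s}W.$$

In particular, $W$ has all the symmetries of a curvature tensor. Since $\Omega A^jP=A^j\Omega P=0$, the 4-tensor $W$ vanishes whenever one of its arguments is $A^jP$, $j\ge0$.

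Consider a point where $K$ is timelike. There $\mathcal D=\{P,K\}^\perp$ is positive definite. For a tensor annihilated by $P$ and $K$ in every slot, the full contraction $|\cdot|^2$ is the ordinary squared norm on $\mathcal D$. The orthogonal projection $\theta:TM\to\mathcal D$ is an isomorphism, and it induces the metric
$$h=g+\frac{\eta\otimes\eta}{-\langle K,K\rangle}\ \ge\ g.$$
Therefore $|W|$ is at most the $g$-norm of the restriction of $W$ to $TM$. That restriction is the Gauss tensor
$$R^g(X,Y)Z+k(Y,Z)k(X)-k(X,Z)k(Y)+g(Y,Z)X-g(X,Z)Y.$$
So (1) gives
$$|W|\le Ce^{-qr}\qquad\text{wherever }K\text{ is timelike}. \tag{13}$$

Next, $\rho(W(v,w))\psi_1=0$. Clifford contraction over an orthonormal basis of $\mathcal D$, together with the first Bianchi identity, gives $\operatorname{Ric}_W(v)\cdot\psi_1=0$. A nonzero vector of $\mathcal D$ acts invertibly, so
$$\operatorname{Ric}_W=0\qquad\text{wherever }K\text{ is timelike}. \tag{14}$$

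### Proof of Proposition 5 when $B\ne0$

The set $\{F>0\}$ is dense. Indeed, suppose $F=0$ on an open set. Then $BP=0$ there, so $BX=\nabla_X(BP)=0$ and $BK=ABP=0$, which gives $B=0$.

By (12), $K$ is timelike on $\{F>0\}$. It suffices to prove that $W=0$ on this set. For $n=3$ this follows from (14), since $\mathcal D$ has rank three. So let $n\ge4$, in which case $q>2$.

The vector field $\zeta=B\xi$ on $\hat M$ projects to the smooth vector field $U=\pi(BP)$ on $M$. Put $\hat F=\langle B\xi,\xi\rangle=e^{2s}F$. By Lemma 1,
$$\zeta\hat F=2\langle B\xi,B\xi\rangle\ge0,\qquad\zeta(e^{2s})=-\zeta\langle\xi,\xi\rangle=-2\hat F.$$
Hence
$$UF\ge2F^2. \tag{15}$$

We have $\hat R(\zeta,\cdot)=0$ and $\hat\nabla\zeta=B$. The second Bianchi identity therefore gives
$$(\hat\nabla_\zeta\hat R)(v,w)=-\hat R(Bv,w)-\hat R(v,Bw).$$
Since $B=A^2+\epsilon$ and $A$ is skew,
$$\zeta|\hat R|^2=-4\epsilon|\hat R|^2+4|\hat R(A\cdot,\cdot)|^2.$$
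The tensor $\hat R(A\cdot,\cdot)$ is annihilated by $P$ and $K$ in every slot, so the last term is nonnegative on $\{F>0\}$. Thus $\Phi=F^2|W|^2=\hat F^2|\hat R|^2$ satisfies
$$U\Phi\ge-4\epsilon\Phi,\qquad0\le\Phi\le Ce^{(4-2q)r}\qquad\text{on }\{F>0\}, \tag{16}$$
where the upper bound comes from (12) and (13).

Follow the forward integral curve of $U$ from a point $x$ with $F(x)>0$. By (15), it stays in $\{F>0\}$ and has finite lifetime $\tau\le1/(2F(x))$. It therefore leaves every compact set, so $\Phi\to0$ along it. But (16) gives $\Phi\ge e^{-4\epsilon\tau}\Phi(x)$ along the curve. Hence $W(x)=0$. ∎

## 5. Proof of Proposition 5 when $B=0$

Here $\epsilon>0$, because $A^2\ne0$. Rescale the spinors so that $A^2=-1$. Then $n=2\ell$ is even, so $\ell\ge2$ and $q>2$. Moreover $\langle K,K\rangle=-1$, and $A$ preserves $\mathcal D$. On $M$ put
$$h=g+\eta\otimes\eta,\qquad I=\theta^{-1}A\theta,\qquad\omega=h(I\cdot,\cdot),$$
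where $\theta X=X+\eta(X)K$. The metric $h$ is complete because $h\ge g$. By (11),
$$\omega(X,Y)=\langle AX,Y\rangle,\qquad\omega=\tfrac12d\eta,\qquad|\eta|_h<1. \tag{17}$$

### Step 1. $(M,h,I)$ is Kähler–Einstein

Let $\nabla^{\mathcal D}$ be the projection of $\nabla$ to $\mathcal D$. For a section $\sigma$ of $\mathcal D$,
$$\nabla_X\sigma=\nabla^{\mathcal D}_X\sigma+\langle\sigma,\theta X\rangle P+\langle\sigma,A\theta X\rangle K. \tag{18}$$
The $\mathcal D$-component of $d^\nabla\theta(X,Y)$ is $\eta(Y)A\theta X-\eta(X)A\theta Y$. So the connection $\nabla^{\mathcal D}+\eta\otimes A$, transported to $TM$ by $\theta$, is torsion-free. It preserves $h$ and $I$, so $(h,I)$ is Kähler.

Its curvature is $R^{\mathcal D}+d\eta\otimes A$. Computing $R^{\mathcal D}$ from (18), and identifying $\mathcal D$ with $TM$, we get
$$\begin{aligned}R^h(X,Y)Z=W(X,Y)Z-\big[&h(Y,Z)X-h(X,Z)Y+h(IY,Z)IX\\&-h(IX,Z)IY-2h(IX,Y)IZ\big].\end{aligned} \tag{19}$$
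The bracket is the curvature tensor of constant holomorphic sectional curvature $4$. By (14),
$$\operatorname{Ric}_h=-(n+2)h.$$

### Step 2. Approximately holomorphic coordinates

By Lemma 4, $A$ has a limit $A_0\in\mathcal C$, and $A_0^2=-1$. Let $h_0,I_0,\eta_0,\omega_0$ be the objects that $A_0$ defines on $\mathbb H^n$.

Choose complex linear coordinates on $(\mathbb V,A_0)$ with
$$\langle v,v\rangle=-|Z^0|^2+\sum_{a=1}^\ell|Z^a|^2.$$
The map $w=(Z^a/Z^0)_{a=1}^\ell$ is the Hopf fibration of $AdS$ over the unit ball $\mathbb B\subset\mathbb C^\ell$. The quotient metric is the complex hyperbolic metric
$$h_{\mathbb B}=\frac{|dw|^2}{1-|w|^2}+\frac{|\bar w\cdot dw|^2}{(1-|w|^2)^2},$$
which has holomorphic sectional curvature $-4$.

Each fibre is the unit circle of a negative definite plane. Such a plane meets $\nu_0^\perp$ in exactly one line, so the fibre meets $\mathbb H^n$ exactly once, and transversally. Hence $w:(\mathbb H^n,h_0,I_0)\to(\mathbb B,h_{\mathbb B})$ is a holomorphic isometry. Since $1-|w|^2=|Z^0|^{-2}$ is comparable to $e^{-2r}$,
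$$|dw|_{h_0}\le Ce^{-r}. \tag{20}$$

By (1), (10) and (17),
$$|\eta-\eta_0|_b+|\omega-\omega_0|_b\le Ce^{(1-q)r}.$$
Since $h_0\ge b$ and $|\eta_0|_{h_0}<1$, it follows that
$$|h-h_0|_{h_0}+|I-I_0|_{h_0}\le Ce^{(1-q)r}. \tag{21}$$
With respect to $I$ we have $\bar\partial w=\frac i2\,dw\circ(I-I_0)$. Therefore $|\bar\partial w|_h\le Ce^{-qr}$.

The volume form of $h$ is $dv_h=N\,dv_g\le Ce^{nr}\,dr\,d\vartheta$. Let $0\le\chi\le1$ be a cutoff supported in the end and equal to $1$ for large $r$. Since $2q>n$, we conclude that
$$\bar\partial(\chi w)\in L^2(M,h). \tag{22}$$

### Step 3. Holomorphic coordinates

We use Gromov's theorem [G, Theorem 1.4.A]. On a complete Kähler manifold of complex dimension $\ell$ whose Kähler form has a bounded primitive, the Laplacian on $L^2$ forms of degree different from $\ell$ is bounded below by a positive constant.

By (17) and $\ell\ge2$, this applies to $(0,1)$-forms. So every smooth $\bar\partial$-closed $(0,1)$-form $\phi\in L^2$ equals $\bar\partial u$, where $u=\bar\partial^*\Delta_{\bar\partial}^{-1}\phi$ is smooth and in $L^2$. Applying this to (22) gives a holomorphic map
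$$f=\chi w-u:M\to\mathbb C^\ell,\qquad u\in L^2(M,h).$$

We claim that $u\to0$ at infinity. For $x$ far out, the volume of the unit $h$-ball $B_1(x)$ is bounded above and below by (21). The function $|f-w(x)|^2$ is subharmonic, and $\operatorname{Ric}_h$ is bounded below. The mean value inequality [LS] and (20) give
$$|u(x)|^2=|f(x)-w(x)|^2\le C\int_{B_1(x)}|f-w(x)|^2\le C\int_{B_1(x)}|u|^2+Ce^{-2r(x)}.$$
The right side tends to zero.

### Step 4. $f$ is a biholomorphism onto $\mathbb B$

The map $f$ is nonconstant, since $f-w\to0$. So $|f|^2$ is a nonconstant subharmonic function tending to $1$ at infinity. By the maximum principle, $f$ maps $M$ into $\mathbb B$, and $f:M\to\mathbb B$ is proper.

The straight-line homotopy from $\chi w$ to $f$ is a proper homotopy of maps into $\mathbb B$. Points near $\partial\mathbb B$ have exactly one preimage under $\chi w$, and it is a regular point. Hence $f$ has degree $\pm1$. Since $f$ is holomorphic, every regular value has exactly one preimage, and $f$ is onto.

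The fibres of $f$ are compact analytic sets. By Stokes' theorem they have no positive-dimensional components, because $\omega$ is exact. So $f$ has finite fibres and is therefore open.

If two points had the same image, then an open set of values, and hence some regular value, would have two preimages. Thus $f$ is bijective, and so biholomorphic.

### Step 5. Conclusion

Two complete Kähler–Einstein metrics on a complex manifold with the same negative Einstein constant coincide. This is a consequence of Yau's Schwarz lemma for volume forms [CY, MY].

Hence $h=f^*h_{\mathbb B}$, and $h$ has holomorphic sectional curvature $-4$. By (19), $W=0$, so $\Omega=0$. This completes the proof of Proposition 5. ∎

## 6. Proofs of the main results

**Lemma 6.** *If $\partial M=\emptyset$ and $\Omega=0$, then $M\cong\mathbb R^n$ and the data are an AdS slice.*

*Proof.* Trivialize $E$ by parallel sections over the universal cover $\tilde M$. Then $P:\tilde M\to AdS$ is an isometric immersion with normal $\nu$ and second fundamental form $k$.

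Its spatial component $y:\tilde M\to\mathbb R^n$ satisfies $|dy(X)|\ge|X|$. By completeness, $y$ is a covering map, hence a diffeomorphism. So $P$ is an embedding.

The end of $M$ is simply connected, so it lifts to $|\pi_1(M)|$ distinct ends of $\tilde M\cong\mathbb R^n$. Therefore $M=\tilde M$. ∎

**Proof of Theorem A.** Let $A=A_\psi$. At a point where $K$ is timelike, $\langle A^2P,P\rangle=-\langle K,K\rangle\ne0$. Apply Proposition 5 and Lemma 6. ∎

**Lemma 7.** *No nonzero parallel spinor satisfies $\mathbf n\nu\psi=\pm\psi$ on a boundary component $\Gamma$.*

*Proof.* Suppose $\psi$ does, and let $A=A_\psi$. By (4), $K=N(\nu\pm\mathbf n)$ along $\Gamma$, so $K$ is null and normal to $\Gamma$. By (12), $\epsilon=0$ and $F=0$ on $\Gamma$. Hence $AK=BP=0$ there.

Let $X,Y$ be tangent to $\Gamma$. Then $AX$ is orthogonal to $P$ and to $K$. It is also orthogonal to $Y$ by (11), since $\eta$ pulls back to zero on $\Gamma$. Thus
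$$AX=\alpha(X)K$$
for a 1-form $\alpha$ on $\Gamma$.

Since $\langle\nabla_YX,K\rangle=-\langle X,AY\rangle=0$, we have
$$\nabla_YX\equiv D^\Gamma_YX+g(X,Y)P\pmod K.$$
Differentiating $AX=\alpha(X)K$ along $Y$ now gives
$$D^\Gamma\alpha=g|_\Gamma-\alpha\otimes\alpha.$$
Hence $d|\alpha|^2=2(1-|\alpha|^2)\alpha$. Evaluating at a maximum of $|\alpha|$ shows that $|\alpha|\le1$. Then
$$\operatorname{div}_\Gamma\alpha=n-1-|\alpha|^2\ge n-2>0,$$
which is impossible on a closed manifold. ∎

**Proof of Theorem B.** Let $A_0\in\mathcal C$ be nonzero. By Corollary 3, $A_0=\sum A_{\phi_j}$ with nonzero $\phi_j\in\Sigma$. Theorem W gives $H(A_0)\ge0$.

If $H(A_0)=0$, then every $H(A_{\phi_j})$ vanishes. Theorem W gives nonzero parallel spinors $\psi_j$ asymptotic to the $\phi_j$, and Lemma 7 gives $\partial M=\emptyset$.

By Lemma 4, $A=\sum A_{\psi_j}$ tends to $A_0$. If $A_0$ is timelike somewhere, then $A_0^2\ne0$, and so $A^2\ne0$. Proposition 5 and Lemma 6 finish the proof. ∎

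**Proof of Theorem C.** The description of the spectrum, inequality (2), and the criterion for equality follow from Theorem W and Lemma 2(b). Lemma 2(c) and Theorem B give part 2, and show that $m=0$ forces an AdS slice.

The converse in part 1 is contained in [CHWY] for $n=3$. Let $n\ge4$. For an AdS slice, $\nabla$ is flat and $M$ is simply connected by Lemma 6. So the parallel spinors form a space of dimension $\dim\Sigma$.

The linear map $\psi\mapsto\psi_0$ of Lemma 4 is injective, by (9) and the lower bound on $|\psi|$. It is therefore onto. By (9) and Theorem W, $H(A_{\psi_0})=0$ for every $\psi_0\in\Sigma$. Corollary 3 then gives $H=0$ on $\mathcal O$, so $m=0$. ∎

**Proof of Corollary D.** If the BPS bound is saturated, then $\partial M=\emptyset$ by Theorem B, so Theorem HZ applies. In its second alternative, the timelike Killing spinor restricts to $M$, and Theorem A shows that the data are an AdS slice. Its first alternative gives a Siklos wave, which is AdS if $n\le4$ or $q>n-2$. The strict inequality follows from Theorem C. ∎

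## References

[B] C. Bär, *Real Killing spinors and holonomy*, Comm. Math. Phys. 154 (1993).

[BC] R. Beig and P. T. Chruściel, *Killing vectors in asymptotically flat space-times. I*, J. Math. Phys. 37 (1996).

[BH] H. Boualem and M. Herzlich, *Rigidity at infinity for even-dimensional asymptotically complex hyperbolic spaces*, arXiv:math/0106112.

[CHWY] P.-N. Chen, P.-K. Hung, M.-T. Wang and S.-T. Yau, *The rest mass of an asymptotically anti-de Sitter spacetime*, Ann. Henri Poincaré 18 (2017), arXiv:1510.00053.

[CMT] P. T. Chruściel, D. Maerten and P. Tod, *Rigid upper bounds for the angular momentum and centre of mass of non-singular asymptotically anti-de Sitter space-times*, JHEP 11 (2006) 084, arXiv:gr-qc/0606064.

[CY] S.-Y. Cheng and S.-T. Yau, *On the existence of a complete Kähler metric on non-compact complex manifolds and the regularity of Fefferman's equation*, Comm. Pure Appl. Math. 33 (1980).

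[G] M. Gromov, *Kähler hyperbolicity and $L_2$-Hodge theory*, J. Differential Geom. 33 (1991).

[HZ] S. Hirsch and Y. Zhang, *Causal character of imaginary Killing spinors and spinorial slicings*, arXiv:2512.14569.

[L] F. Leitner, *Imaginary Killing spinors in Lorentzian geometry*, J. Math. Phys. 44 (2003).

[LS] P. Li and R. Schoen, *$L^p$ and mean value properties of subharmonic functions on Riemannian manifolds*, Acta Math. 153 (1984).

[M] D. Maerten, *Positive energy-momentum theorem for AdS-asymptotically hyperbolic manifolds*, Ann. Henri Poincaré 7 (2006).

[MY] N. Mok and S.-T. Yau, *Completeness of the Kähler–Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions*, Proc. Sympos. Pure Math. 39, Part 1 (1983).

[PT] I. Pólik and T. Terlaky, *A survey of the S-lemma*, SIAM Review 49 (2007).

[R] S. Raulot, *Positive energy-momentum theorems for asymptotically AdS spin initial data sets with charge*, arXiv:2601.11728.
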